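\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Br}{\mathsf B}
\newcommand{\dAs}{d\mathcal{A}s}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Model structures for derived $A$-infinity algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livernet, Roitzheim and Whitehouse identified derived $A$-infinity algebras as the algebras over a resolution of the operad of bidgas. We show that this resolution induces a Quillen equivalence for each page of the associated spectral sequence, over any commutative ring. With Sagave's morphisms, derived $A$-infinity algebras form a model category without limits presenting the same homotopy theory, which confirms an expectation of Cirici, Egas Santander, Livernet and Whitehouse. For $E_2$-equivalences we determine the cofibrant objects. Every differential graded algebra has a cofibrant minimal model, but no model structure with these weak equivalences makes all minimal models cofibrant.
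\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Over a field, a differential graded algebra (dga) is encoded by a minimal $A_\infty$-structure on its homology \cite{Kad}. The homotopy theory behind this fact was established by Lef\`evre-Hasegawa, who proved that $A_\infty$-algebras form a ``model category without limits'' \cite{LH}. Over a commutative ring, Sagave \cite{Sag} obtained minimal models by passing to derived $A_\infty$-algebras. These are bigraded, and a minimal model is related to its dga by an $E_2$-equivalence, a map inducing an isomorphism on the second page of a spectral sequence.

The main theorem of Livernet, Roitzheim and Whitehouse \cite{LRW} says that derived $A_\infty$-algebras are the algebras over the Koszul resolution $dA_\infty\to\dAs$ of the operad of bidgas. The homotopy theory that comes with this description only inverts $E_1$-equivalences. The last section of \cite{LRW} raises the problem of finding a model structure for the $E_2$-equivalences, so that minimal models can be viewed as cofibrant replacements. Later, Cirici, Egas Santander, Livernet and Whitehouse introduced $r$-homotopies and stated the expectation that derived $A_\infty$-algebras form a model category without limits for every page \cite[Introduction]{CELW18}.

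We settle both questions. Fix any commutative ring and any $r\geq0$, and let the horizontal degree run over either $\N$ or $\Z$. Our main result, Theorems~\ref{thm:infty} and~\ref{thm:strict}, provides the following structures. In each of them the weak equivalences are the $E_{r+1}$-equivalences and all objects are fibrant.

\begin{center}
\begin{tabular}{ccc}
objects&morphisms&structure\\
\hline
bidgas&strict&combinatorial model category\\
$dA_\infty$-algebras&strict&combinatorial model category\\
$dA_\infty$-algebras&Sagave's&model category without limits\\
\hline
\end{tabular}
\end{center}
\smallskip

\noindent The map $dA_\infty\to\dAs$ induces a Quillen equivalence between the first two rows, and all three rows have the same homotopy category. In the third row, maps in the homotopy category out of a cofibrant object are $r$-homotopy classes of morphisms.

We then specialise to Sagave's setting, where $r=1$ and the grading is over $\N$. A minimal derived $A_\infty$-algebra turns out to be cofibrant exactly when its underlying bigraded algebra is a retract of a free one (Theorem~\ref{thm:cof}). Every dga has a minimal model of this kind, and these models describe the whole homotopy category of dgas (Corollary~\ref{cor:kad}). One cannot ask for more: no model structure for the $E_2$-equivalences makes every minimal model cofibrant, even over a field (Theorem~\ref{thm:nogo}).

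The closest earlier work is by Maes and Muro \cite{MM}. They extend the theorem of \cite{LRW} to Koszul operads and strictify minimal models by a bar-cobar construction. Building on \cite{MR}, they also give a model structure on $\N$-graded bidgas for the $E_2$-equivalences. A homotopical structure on derived $A_\infty$-algebras equivalent to that of dgas was announced in \cite{Mur}. Model structures for all pages are known for filtered complexes and bicomplexes \cite{CELW20}, multicomplexes \cite{FGLW} and filtered dgas \cite{Bro}; these results do not treat $A_\infty$-morphisms. Complete filtered $A_\infty$-algebras over a field are studied homotopically in \cite{MiR}, and pullbacks along split surjections over a ring are constructed in \cite{CO}. Our combination of a splitting condition with a page condition on fibrations is in the spirit of Cole's mixed model structures \cite{Cole}.

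Section~\ref{sec:review} fixes conventions. Section~\ref{sec:tools} constructs pullbacks, path objects and free extensions, which Section~\ref{sec:infty} assembles into the model category without limits. Section~\ref{sec:strict} deals with strict morphisms and bidgas, and Section~\ref{sec:min} with minimal models. Some remaining questions are collected in Section~\ref{sec:further}.

\section{A review of known results}\label{sec:review}

We work over a non-zero commutative ring $\kk$. As in \cite{LRW}, algebras have no units. The horizontal degree runs over $\I$, which is either $\N$, as in \cite{Sag,LRW}, or $\Z$, as in \cite{CELW18}.

\subsection{Derived $A_\infty$-algebras}

We index a bigraded module as $X^n_p$, where $p\in\I$ is the horizontal degree and $n$ is the \emph{total} degree, that is, vertical minus horizontal. A \emph{filtered map} $X\to Y$ of degree $t$ is a formal sum
\[
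\varphi=\sum_{i\geq0}\varphi^{(i)},\qquad \varphi^{(i)}\colon X_p^n\to Y_{p-i}^{n+t}.
\]
Filtered maps are composed and tensored like power series, with the Koszul rule for the total degree. Such a map is invertible, or has a section, exactly when $\varphi^{(0)}$ does. Put
\[
F_pX^n=\prod_{i\leq p}X_i^n,\qquad \Tot X=\bigcup_pF_pX .
\]
Filtered maps act on $\Tot$ and preserve $F$. A \emph{twisted complex} is a bigraded module with a filtered map $d$ of degree $1$ such that $d^2=0$.

Let $s$ be the suspension and let $\Br A=\bigoplus_{j\geq1}(sA)^{\otimes j}$ be the tensor coalgebra.

\begin{defn}
A \emph{derived $A_\infty$-algebra} is a bigraded module $A$ with a filtered map $b=(b_j)\colon \Br A\to sA$ of degree $1$ whose associated coderivation $D$ satisfies $bD=0$, or equivalently $D^2=0$. A \emph{morphism} $A\to X$ is a filtered map $f=(f_j)\colon\Br A\to sX$ of degree $0$ whose associated coalgebra map $\hat f$ satisfies $b\hat f=fD$. We denote the resulting category by $\cA$.
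\end{defn}

Up to suspension and signs, $b_j^{(i)}$ and $f_j^{(i)}$ are Sagave's $m_{ij}$ and $f_{ij}$. The translation from his formulas is carried out in \cite[Sections 3 and 4]{CELW18}. It multiplies each component by signs depending only on degrees, and these are the same for both choices of $\I$. We write $d$ and $m_2$ for the desuspensions of $b_1$ and $b_2$, and regard $f_1$ as a map of twisted complexes.

A morphism is \emph{linear} if $f_j=0$ for $j\geq2$, \emph{strict} if $f_{01}$ is its only component, and \emph{split} if $f_{01}$ is a split surjection of bigraded modules. A \emph{filtered dga} is an algebra with $b_j=0$ for $j\geq3$, and a \emph{bidga} is one with $m_{ij}=0$ for $i+j\geq3$. We consider the categories
\[
\cB\subset\cS\subset\cA,
\]
where $\cS$ has all objects and the strict morphisms, and $\cB$ is its full subcategory of bidgas. By \cite{LRW}, $\cS$ and $\cB$ are the categories of algebras over $dA_\infty$ and $\dAs$.

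For algebras $A$ and $X$, an arbitrary filtered map $f\colon\Br A\to sX$ of degree $0$ has a \emph{defect} $\delta(f)=b\hat f-fD$. Given another filtered map $g\colon\Br A\to sX$, let $\tilde g$ be the $(\hat f,\hat f)$-coderivation with components $g$, and set $\partial_fg=b\tilde g-(-1)^{|g|}gD$. The coderivation with components $\delta(f)$ is $D\hat f-\hat fD$, so
\begin{equation}\label{eq:bianchi}
\partial_f\,\delta(f)=0 .
\end{equation}

\subsection{Equivalences and surjections}

Fix $r\geq0$. A map of twisted complexes is an \emph{$E_{r+1}$-equivalence}, or a \emph{weak equivalence}, if it induces an isomorphism on the page $E_{r+1}$ of the spectral sequence of $(\Tot,F)$. These are the $E_r$-quasi-isomorphisms of \cite{CELW18}. Every $E_1$-equivalence is a weak equivalence. Put
\[
Z_q^n(X)=\{x\in F_qX^n : dx\in F_{q-r}X^{n+1}\},\qquad (W_lX)^n=Z^n_{l-rn}(X).
\]
The subcomplexes $W_lX$, for $l\in\Z$, form the $r$-fold d\'ecalage of Deligne \cite{Del}. Their union is $\Tot X$.

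\begin{defn}
A map $f\colon X\to Y$ of twisted complexes is an \emph{$r$-surjection} if $Z^n_{p+r}(f)$ is surjective for all $p\in\I$ and $n\in\Z$. We also consider the following condition.
\begin{itemize}
\item[(T)] For all $q\in\I$, every cycle $z\in F_{q-r}X^{n+1}$ and every $y\in F_qY^n$ with $dy=fz$, there is $x\in F_qX^n$ with $dx=z$ and $fx=y$.
\end{itemize}
These terms apply to a morphism $f$ in $\cA$ through $f_1$.
\end{defn}

\begin{lem}\label{lem:dec}
Let $f$ be a map of twisted complexes.
\begin{enumerate}[(a)]
\item It is a weak equivalence if and only if each $W_lf$ is a quasi-isomorphism. In that case $\Tot f$ is a quasi-isomorphism.
\item It is both an $r$-surjection and a weak equivalence if and only if each $W_lf$ is a surjective quasi-isomorphism, and this holds if and only if $f$ satisfies (T).
\item If $f$ has a section as a filtered map, then it is an $r$-surjection if and only if it is surjective on $H^*(F_{p+r}/F_p)$ for all $p\in\I$.
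\end{enumerate}
\end{lem}

\begin{proof}
(a) By the definition of the spectral sequence, $H^n(W_l/W_{l-1})$ is the term of $E_{r+1}$ in horizontal degree $l-rn$ and total degree $n$. This gives one implication. Conversely, a weak equivalence induces quasi-isomorphisms on all quotients $W_l/W_{l'}$. Since $F_{q-r}X^n\subset Z_q^n\subset F_qX^n$, the complex $W_l$ is the limit of the tower of surjections $W_l/W_{l'}$. The Milnor sequence finishes the proof.

(b) Condition (T) is the usual lifting criterion for all $W_lf$ to be surjective quasi-isomorphisms \cite[Section 2.3]{Hov}. Being an $r$-surjection means that each $W_lf$ is surjective, except possibly in the top degree $\lfloor l/r\rfloor$ when $\I=\N$ and $r>0$. In that degree all elements are cycles, so surjectivity follows if $W_lf$ is a quasi-isomorphism.

(c) The map $f$ is surjective on each $F_p$, and $Z^n_{p+r}/F_p$ is the module of $n$-cycles of $F_{p+r}/F_p$. A surjection of complexes is surjective on cycles if and only if it is surjective on cohomology.
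\end{proof}

\subsection{Model categories without limits}

Following \cite{LH}, a \emph{model category without limits} is a category, here always with a zero object, with weak equivalences, fibrations and cofibrations satisfying Quillen's two-out-of-three, retract, lifting and factorisation axioms. The existence of limits and colimits is replaced by the existence of pullbacks along fibrations.

\begin{rem}
The weakening is forced on us, because $\cA$ lacks equalisers. Take $A=\kk x\oplus\kk y$ and $X=\kk c$ in horizontal degree $0$ and total degree $1$, with zero operations. Let $f\colon A\to X$ be zero except for $f_2(sx\otimes sy)=sc$. The inclusions of $\kk x$ and $\kk y$ both equalise $f$ and $0$. If they both factor through a morphism $e$, then $(fe)_2=f_2(e_1\otimes e_1)\neq0$.
\end{rem}

\section{Pullbacks, paths and free extensions}\label{sec:tools}

\begin{defn}
A \emph{fibration} in $\cA$ is a split $r$-surjection. A \emph{trivial fibration} is a fibration which is a weak equivalence, or equivalently a split morphism satisfying (T). A \emph{cofibration} is a morphism with the left lifting property with respect to all trivial fibrations.
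\end{defn}

\subsection{Pullbacks}

The first lemma adapts the argument of \cite[Section 1.3.3]{LH}.

\begin{lem}\label{lem:pb}
Let $\pi\colon X\to Y$ be split.
\begin{enumerate}[(a)]
\item After replacing $X$ by an isomorphic algebra, $X=Y\oplus K$ as a bigraded module and $\pi$ is the strict projection.
\item In that situation, the pullback of $\pi$ along any $g\colon A\to Y$ exists. Its underlying module is $A\oplus K$. Its map to $A$, and the $K$-component of its map to $X$, are the strict projections.
\item Fibrations and trivial fibrations are stable under pullback.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $X=Y\oplus K$ with $\pi_{01}$ the projection. The coalgebra endomorphism $\Phi$ of $\Br X$ with components $(\pi,\pr_K)$ has $\Phi_{01}=1$, so it is invertible. Replace $D$ by $\Phi D\Phi^{-1}$.

(b) Let $\pi'\colon A\oplus K\to A$ be the strict projection, and let $g'\colon\Br(A\oplus K)\to sX$ have components $(g\hat\pi',\pr_K)$. Give $A\oplus K$ the operations
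\[
b=(b^A\hat\pi',\ \pr_Kb^X\hat g').
\]
Then $\pi'$ and the $K$-component of $g'$ have zero defect by construction. So does the $Y$-component of $g'$, because $g\hat\pi'D=b^Y\hat g\hat\pi'=\pr_Yb^X\hat g'$. Hence $\hat\pi'$ and $\hat g'$ commute with $D$, and both components of $bD$ vanish. Given morphisms $\alpha$ into $A$ and $\beta$ into $X$ with $g\alpha=\pi\beta$, the only possible induced morphism is $(\alpha,\pr_K\beta)$. Its defect is $(\delta(\alpha),\pr_K\delta(\beta))=0$.

(c) By (b), the functors $F_p$, $Z_q^n$ and $W_l$ preserve this pullback. Surjections and surjective quasi-isomorphisms are stable under pullback, so Lemma~\ref{lem:dec}(b) applies.
\end{proof}

\subsection{Paths}

Let $\Lambda$ be the cochain algebra of the interval. It is spanned by orthogonal idempotents $e_0,e_1$ and an element $u=e_0u=ue_1$ of total degree $1$, with $de_1=u=-de_0$. Give $u$ horizontal degree $-r$. The $r$-path of \cite{CELW18} is $PX=\Lambda\otimes X$, with the tensor product differential. The higher operations, and the components of morphisms, are extended by multiplying the factors in $\Lambda$.

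If $\I=\N$, we move all negative horizontal degrees of $PX$ into degree $0$, keeping the total degree. This does not change $F_p$ for $p\geq0$, so operations and morphisms remain filtered. It also does not change the morphisms into $PX$ from an $\N$-graded algebra. In both cases $P$ is a functor on $\cA$ preserving strict morphisms, and for $p\in\I$ we have
\[
F_p(PX)^n=F_pX^n\oplus F_pX^n\oplus F_{p+r}X^{n-1},\qquad d(x_0,x_1,h)=(dx_0,dx_1,x_1-x_0-dh).
\]
There are natural strict morphisms $\ev_0,\ev_1\colon PX\to X$ with common section $\iota(x)=(x,x,0)$. An \emph{$r$-homotopy} from $f$ to $g$ is a morphism $H$ into $PX$ with $\ev_0H=f$ and $\ev_1H=g$.

\begin{lem}\label{lem:path}
The map $PX\to X\times X$ is a fibration. If $\pi\colon X\to Y$ is a fibration, then
\[
(\ev_0,P\pi)\colon PX\longrightarrow X\times_YPY
\]
is a trivial fibration. In particular, taking $Y=0$, the maps $\ev_0$, $\iota$ and $\ev_1$ are weak equivalences.
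\end{lem}

\begin{proof}
The first map is a strict projection. If $x_0,x_1\in Z^n_{p+r}(X)$ with $p\in\I$, then $(x_0,x_1,0)\in Z^n_{p+r}(PX)$, so it is an $r$-surjection.

For the second map we may assume that $\pi$ is a strict projection. The map is then split, and we check (T). We are given a cycle $(z_0,z_1,z')$ in $F_{q-r}PX$, and elements $x_0\in F_qX$, $y_1\in F_qY$, $y'\in F_{q+r}Y$ with
\[
dx_0=z_0,\qquad dy_1=\pi z_1,\qquad y_1-\pi x_0-dy'=\pi z'.
\]
Here $z'\in F_qX$ and $dz'=z_1-z_0$. The last displayed equation shows that $y'\in Z_{q+r}(Y)$, so $y'$ lifts to some $x'\in Z_{q+r}(X)$. Then $(x_0,\ x_0+z'+dx',\ x')$ lies in $F_qPX$ and is the required element.
\end{proof}

For $f\colon A\to X$, let $N_f$ be the pullback of $PX\to X\times X$ along $f\times1$. By Lemmas~\ref{lem:pb} and~\ref{lem:path}, the map $N_f\to A\times X$ is a strict fibration and $N_f\to A$ is a trivial fibration. The latter has the section $(1,\iota f)$. As in \cite{Brown}, this factors $f$ as
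\begin{equation}\label{eq:N}
A\xrightarrow{\ \sim\ }N_f\longrightarrow X,
\end{equation}
where the second map is a fibration.

\subsection{Free extensions}

Cells cannot be attached in $\cA$ by taking pushouts. The next lemma is a substitute. It is a relative version of Lyubashenko and Manzyuk's description of functors out of a free $A_\infty$-category \cite{LM}.

\begin{lem}\label{lem:free}
Let $A\in\cA$, let $V$ be a bigraded module, and extend $d$ to a twisted complex structure on $A\oplus V$. There is an algebra $A\langle V\rangle$, containing $A\oplus V$ as a subcomplex and bigraded summand, for which $i\colon A\to A\langle V\rangle$ is strict and the following holds. Suppose that $\pi\colon X\to Y$ is split and that
\[
\alpha\colon A\to X,\qquad \beta\colon A\langle V\rangle\to Y
\]
satisfy $\pi\alpha=\beta i$. Then every filtered chain map $A\oplus V\to X$ which extends $\alpha_1$ and lifts $\beta_1$ extends to a morphism $f\colon A\langle V\rangle\to X$ with $fi=\alpha$ and $\pi f=\beta$.
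\end{lem}

\begin{proof}
Define $N=sA\langle V\rangle$ recursively by
\[
N=sA\oplus sV\oplus[\Theta].
\]
Here $\Theta\subset\bigoplus_{j\geq2}N^{\otimes j}$ is spanned by the words with at least one letter in $sV$ or $[\Theta]$, and $[\Theta]$ is a copy of $\Theta$ with total degree raised by one. Thus $N$ is a direct sum indexed by planar trees with leaves labelled by $sA$ or $sV$. We argue by induction on the number of leaves.

Let $b$ be the given map on $\Br A$ and on $sV$, and put $b(\mathbf w)=[\mathbf w]$ for $\mathbf w\in\Theta$. Then $D\mathbf w$ is $[\mathbf w]$ plus words of length at least two, and these involve $b_1$ only on letters with fewer leaves. So the equation $bD\mathbf w=0$ defines $b_1[\mathbf w]$. Now $c=bD$ vanishes on $\Br A$, $sV$ and $\Theta$, and $D^2$ is the coderivation with components $c$. If $c$ vanishes on the letters of $\mathbf w$, then $c[\mathbf w]=cD\mathbf w=bD^2\mathbf w=0$. Hence $A\langle V\rangle$ is an algebra.

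We claim that a morphism $f\colon A\langle V\rangle\to X$ is the same as the following data:
\begin{enumerate}[(i)]
\item a morphism $A\to X$;
\item an extension of its linear term to a filtered chain map $A\oplus V\to X$;
\item an arbitrary filtered map $\Theta\to sX$ of degree $0$.
\end{enumerate}
Given these, the equation $\delta(f)(\mathbf w)=0$ determines $f_1[\mathbf w]$ recursively. The defect then vanishes on $\Br A$, $sV$ and $\Theta$. If it vanishes on the letters of $\mathbf w$, then evaluating \eqref{eq:bianchi} on $\mathbf w$ gives $\delta(f)[\mathbf w]=0$. This proves the claim.

For the lifting property, assume that $\pi$ is a strict projection. Use $\alpha$ for (i), the given chain map for (ii), and the composite of $\beta|_\Theta$ with a section of $\pi$ for (iii). Then $\pi f$ and $\beta$ have the same data, so they are equal.
\end{proof}

\section{The model category without limits}\label{sec:infty}

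\begin{thm}\label{thm:infty}
For every $r\geq0$ and both choices of $\I$, the category $\cA$ is a model category without limits. The weak equivalences are the $E_{r+1}$-equivalences, the fibrations are the split $r$-surjections, and every object is fibrant.
\end{thm}

\begin{proof}
The two-out-of-three and retract axioms are clear. Pullbacks are given by Lemma~\ref{lem:pb}, and one lifting axiom holds by definition.

\emph{Factorisation as a cofibration and a trivial fibration.} Let $f\colon A\to Y$. Let $C=Y\oplus dY$ be the contractible complex freely generated by the bigraded module $Y$, so that filtered chain maps out of $C$ are arbitrary filtered maps out of $Y$. By Lemma~\ref{lem:free}, the map $A\to A_0=A\langle C\rangle$ lifts against all split morphisms. The same lemma, applied to $Y\to0$, extends $f$ to a morphism $f^0\colon A_0\to Y$ whose linear term is the identity on the copy of $Y$. Thus $f^0$ is split.

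Suppose that $f^\lambda\colon A_\lambda\to Y$ has been constructed. For each $(q,n,z,y)$ as in (T), take a free generator $x$ of horizontal degree $q$ and total degree $n$, with $dx=z$. Let $V$ be their span and put $A_{\lambda+1}=A_\lambda\langle V\rangle$. Extend $f^\lambda$ so that the linear term sends $x$ to $y$. By Lemma~\ref{lem:free} and (T), the map $A_\lambda\to A_{\lambda+1}$ is a cofibration.

At limit ordinals take unions. These are colimits in $\cA$, because the maps are strict inclusions of summands and a morphism is a family of multilinear maps satisfying equations with finitely many terms. Hence $A\to A_{\omega_1}$ is a cofibration. An element of $\Tot A_{\omega_1}$ has countably many components, so it lies in some $\Tot A_\lambda$ with $\lambda<\omega_1$. Therefore the split morphism $A_{\omega_1}\to Y$ satisfies (T).

\emph{Factorisation as a trivial cofibration and a fibration.} Apply the previous step to the first map in \eqref{eq:N}. The resulting cofibration is a weak equivalence by two-out-of-three.

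\emph{Lifting.} Let $i\colon A\to A'$ be a cofibration and a weak equivalence. Let $\pi\colon X\to Y$ be a fibration, and suppose that $\pi\alpha=\beta i$. The map $N_i\to A'$ is a trivial fibration, so $i$ lifts against it. This gives $\rho\colon A'\to A$ and $H\colon A'\to PA'$ with
\[
\rho i=1,\qquad Hi=\iota i,\qquad \ev_0H=i\rho,\qquad \ev_1H=1.
\]
The map $(\alpha\rho,P(\beta)H)\colon A'\to X\times_YPY$ restricts on $A$ to the image of $\iota\alpha$. By Lemma~\ref{lem:path} it lifts to $G\colon A'\to PX$ with $Gi=\iota\alpha$. Then $\ev_1G$ solves the lifting problem.
\end{proof}

Write $\Ho$ for localisation at the weak equivalences. Quillen's description of the homotopy category \cite{Qui} remains valid, and we recall why.

\begin{prop}\label{prop:ho}
If $A$ is cofibrant, then $r$-homotopy is an equivalence relation on $\cA(A,X)$, and the quotient $[A,X]$ is $\Ho(\cA)(A,X)$.
\end{prop}

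\begin{proof}
Let $X\to X^I\to X\times X$ be any factorisation of the diagonal whose first map is a weak equivalence. Factor that map as a trivial cofibration $X\to X'$ followed by a trivial fibration. Then $X'$ maps to $PX$ over $X\times X$, and every map $A\to X^I$ lifts to $X'$. So the two ends of such a map are $r$-homotopic.

Taking for $X^I$ the reversed path and $PX\times_XPX$ gives symmetry and transitivity. For a trivial fibration $X\to Y$, taking $X^I=X\times_YPY\times_YX$ shows that $[A,X]\to[A,Y]$ is injective. It is surjective because $A$ is cofibrant. By \eqref{eq:N}, the functor $[A,-]$ therefore inverts all weak equivalences. Since $r$-homotopic maps agree in $\Ho(\cA)$, the Yoneda lemma identifies this functor with $\Ho(\cA)(A,-)$.
\end{proof}

\begin{rem}
Let $\cA_0$ be the category of classical $A_\infty$-algebras, viewed as $\N$-graded objects in horizontal degree $0$. For $r=0$ all the constructions above can be performed in $\cA_0$, since only cells with $q=0$ are needed. So Theorem~\ref{thm:infty} and Proposition~\ref{prop:ho} hold for $\cA_0$ and quasi-isomorphisms over any $\kk$. Over a field this is Lef\`evre-Hasegawa's structure.
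\end{rem}

\section{Strict morphisms and bidgas}\label{sec:strict}

\subsection{Rectification}

We rectify in two steps. First let $UA=\Omega\Br A$ be the usual cobar construction, the non-unital tensor algebra on $s^{-1}\Br A$. This is a functor from $\cA$ to filtered dgas and linear morphisms, and it preserves strictness. The inclusion of the generators is a natural morphism $\eta\colon A\to UA$. For a filtered dga $A$ there is a natural linear morphism $\gamma\colon UA\to A$ with $\gamma\eta=1$.

\begin{lem}\label{lem:U}
The morphism $\eta$ is an $E_1$-equivalence.
\end{lem}

\begin{proof}
Filter $(UA,m_{01})$ by the number $l$ of letters from $A$. The first quotient is $A$. For $l\geq2$, the $l$-th quotient is a shift of $A^{\otimes l}$ tensored with $l-1$ copies of the complex $\kk\xrightarrow{=}\kk$, one for each gap between letters. It is therefore contractible.
\end{proof}

The second step is a Koszul complex on the Rees algebra. For a filtered dga $X$ and $p\in\I$, put
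\[
(RX)_p=F_pX\oplus\tau F_{p-1}X,
\]
where $\tau$ is a graded central symbol of total degree $-1$ with $\tau^2=0$. Use the product of $\Tot X$ and the differentials
\[
d_0(x+\tau y)=dx-y-\tau\,dy\in(RX)_p,\qquad d_1(x+\tau y)=y\in(RX)_{p-1}.
\]
These are anticommuting square-zero derivations, so $RX$ is a bidga. The functor $R$ takes linear morphisms to strict ones, and split linear morphisms to split ones.

\begin{lem}\label{lem:R}
The formula $\varepsilon(x+\tau y)=x$ defines a natural linear $E_1$-equivalence $\varepsilon\colon RX\to X$. If $X$ is a bidga, then $\varepsilon$ has a natural section $\nu\colon X\to RX$ in $\cB$.
\end{lem}

\begin{proof}
The map $\varepsilon$ is filtered and multiplicative, and $\varepsilon(d_0+d_1)=d\varepsilon$. In horizontal degree $p$, the map $\varepsilon_{01}$ is the quasi-isomorphism from the cone of $F_{p-1}X\to F_pX$ to $F_pX/F_{p-1}X$.

If $X$ is a bidga with $d=d_0+d_1$, set $\nu(x)=x+\tau\,d_1x$ for $x\in X_p$. This is multiplicative because $d_1$ is a derivation. It commutes with $d_1$ because $d_1^2=0$, and with $d_0$ because $d_0d_1=-d_1d_0$.
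\end{proof}

\subsection{The Quillen equivalence}

\begin{thm}\label{thm:strict}
Let $r\geq0$ and let $\I$ be $\N$ or $\Z$.
\begin{enumerate}[(a)]
\item The categories $\cS$ and $\cB$ are combinatorial model categories whose weak equivalences are the $E_{r+1}$-equivalences and whose fibrations are the $r$-surjections.
\item The inclusions induce equivalences $\Ho(\cB)\simeq\Ho(\cS)\simeq\Ho(\cA)$.
\item Restriction along $dA_\infty\to\dAs$ is a right Quillen equivalence $\cB\to\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Both categories are many-sorted varieties of algebras, so they are locally presentable. The functor $Z^n_q$ is represented by an algebra $\mathbb D(q,n)$, with one generator for each component of $x\in F_q$ and relations expressing $dx\in F_{q-r}$. Likewise, $n$-cycles in $F_p$ are represented by an algebra $\mathbb S(p,n)$, which is zero if $p\notin\I$. Put
\[
I=\{\mathbb S(q-r,n+1)\to\mathbb D(q,n)\}_{q\in\I,\,n\in\Z},\qquad
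J=\{0\to\mathbb D(p+r,n)\}_{p\in\I,\,n\in\Z}.
\]
The $J$-injectives are the $r$-surjections. The $I$-injectives are the maps satisfying (T), which by Lemma~\ref{lem:dec}(b) are the $J$-injective weak equivalences. By the recognition theorem \cite[Theorem 2.1.19]{Hov}, it remains to show that a map $j\colon A\to X$ which lifts against all $r$-surjections is a weak equivalence.

We use Quillen's path object argument. Lifting against $A\to0$ gives $\rho$ with $\rho j=1$. In $\cS$, lifting against $PX\to X\times X$ gives an $r$-homotopy from $j\rho$ to $1$. Thus $j$ is an isomorphism on $E_{r+1}$.

In $\cB$, the path $PX$ is only a filtered dga. However, $RPX\to RX\times RX$ is an $r$-surjection of bidgas, by Lemmas~\ref{lem:dec}(c), \ref{lem:path} and~\ref{lem:R}. So the square formed by
\[
R(\iota)\nu j\colon A\to RPX\qquad\text{and}\qquad(\nu j\rho,\nu)\colon X\to RX\times RX
\]
has a lift. Composing it with $\varepsilon$ again gives an $r$-homotopy from $j\rho$ to $1$.

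(b) We show that $RU\colon\cA\to\cB$ and its restriction to $\cS$ are inverse to the inclusions of $\cB$, up to natural zigzags of weak equivalences. On $\cA$ and on $\cB$ respectively, the zigzags are
\[
A\xrightarrow{\ \eta\ }UA\xleftarrow{\ \varepsilon\ }RUA,\qquad\qquad
RUA\xrightarrow{\ R\gamma\ }RA\xleftarrow{\ \nu\ }A .
\]
On $\cS$, replace each of the two arrows $f\colon X\to Y$ of the first zigzag by $X\leftarrow N_f\to Y$. These are strict weak equivalences. By Lemma~\ref{lem:pb}(b), a map of arrows given by two strict morphisms induces a strict morphism between the objects $N_f$. So the resulting zigzag is natural on $\cS$.

(c) The inclusion $\cB\to\cS$ has a left adjoint, and it preserves fibrations and weak equivalences. Its derived functor is an equivalence by (b).
\end{proof}

\section{Minimal models}\label{sec:min}

In this section $\I=\N$ and $r=1$. An algebra is \emph{minimal} if $m_{01}=0$. A \emph{minimal model} of a dga $A$ is a degreewise projective minimal algebra $E$ with an $E_2$-equivalence $E\to A$. A \emph{free algebra} is the non-unital tensor algebra on a degreewise free bigraded module.

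\subsection{Cofibrant objects}

By a \emph{chain algebra} we mean a bidga with $m_{01}=0$. An example is the page $E_1(A)$ of any $A\in\cA$.

\begin{lem}\label{lem:chain}
Let $H$ be a chain algebra which, as a bigraded algebra, is a retract of a free algebra.
\begin{enumerate}[(a)]
\item Every surjection of chain algebras $G\to H$ with acyclic kernel has a section.
\item Let $M$ be an acyclic differential $H$-bimodule in non-negative horizontal degrees. For $i\geq0$ and $j\geq1$, let $C^{i,j}$ consist of the maps $H^{\otimes j}\to M$ lowering the horizontal degree by $i$. Then the total complex of the Hochschild bicomplex $C^{*,*}$ is exact in degrees $i+j\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H\xrightarrow{\lambda}T\xrightarrow{\kappa}H$ exhibit $H$ as a retract of a free algebra.

(a) Lifting the images of the generators of $T$ gives a section $\sigma\colon H\to G$ of bigraded algebras. Then $\theta=d\sigma-\sigma d$ is a derivation with values in the kernel, and $d\theta=-\theta d$. Suppose that $\theta$ vanishes in horizontal degrees less than $p$, as it does for $p=1$. For each generator $v$ of horizontal degree $p$, the cycle $\theta\kappa v$ equals $dy_v$ for some $y_v$ in the kernel. Define $\sigma'\colon T\to G$ by $v\mapsto\sigma\kappa v-y_v$ on these generators and by $\sigma\kappa$ on the others.

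A monomial of horizontal degree $p$ either has only factors of smaller degree, or has one factor of degree $p$ and all others of degree $0$. In both cases the Leibniz rule gives $d\sigma'=\sigma d\kappa$ on it. So $\sigma'\lambda$ is a section which agrees with $\sigma$ below degree $p$ and commutes with $d$ up to degree $p$. Iterating proves (a).

(b) For fixed $i$, the Hochschild complex $C^{i,*}$ is a retract of the one for $T$ with coefficients in $M$. Hence its cohomology is concentrated in $j=1$, where it is the module $\mathrm{Der}^i(H,M)$ of derivations. It remains to show that the complex $\mathrm{Der}^*(H,M)$ is exact in degrees $i\geq1$.

Let $\theta$ be a cocycle of degree $i$. Raise the horizontal degrees of $M$ by $i-1$, and shift the total degree so that $\theta$ has total degree $1$. The square-zero extension $H\oplus M$, with differential $(h,m)\mapsto(dh,\theta h+dm)$, is then a chain algebra. By (a) its projection to $H$ has a section. The second component of that section is a derivation with coboundary $\pm\theta$.
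\end{proof}

\begin{thm}\label{thm:cof}
An object $A\in\cA$ is cofibrant if and only if
\begin{enumerate}[(i)]
\item $(A,m_{01})$ is chain homotopy equivalent to a complex with zero differential, and
\item the bigraded algebra $E_1(A)$ is a retract of a free algebra.
\end{enumerate}
In particular, a minimal algebra $E$ is cofibrant if and only if $(E,m_{02})$ is a retract of a free algebra.
\end{thm}

\begin{proof}
A cofibrant $A$ is a retract of the algebra $Q$ obtained by factoring $0\to A$ as in the proof of Theorem~\ref{thm:infty}. The attaching maps of the cells strictly lower the filtration. So $Q$, with only the operations $m_{0j}$, is the free $A_\infty$-algebra on $C\oplus V$, where $C$ is contractible and $V$ is free with zero differential. The associahedra are contractible, so this is homotopy equivalent to the free algebra on $V$, by a multiplicative map. Thus $Q$ satisfies (i) and (ii). Both conditions pass to retracts; for (i), note that a homotopy idempotent on a complex with zero differential is an idempotent.

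Conversely, assume (i) and (ii), and put $H=E_1(A)$. Since trivial fibrations can be pulled back, it suffices to find a section of a trivial fibration $\pi\colon X\to A$. We may assume that $\pi$ is a strict projection with kernel $K$.

The map $E_1(\pi)$ is surjective in positive horizontal degrees by Lemma~\ref{lem:dec}(c), and in degree $0$ by (T). Its kernel is therefore $M=E_1(K)$, which is acyclic because $\pi$ is an $E_2$-equivalence. Lemma~\ref{lem:chain}(a) gives a section $\sigma\colon H\to E_1(X)$ of chain algebras, and this makes $M$ a differential $H$-bimodule.

\emph{The obstruction complex.} Let $L$ be the graded module of filtered maps $\Br A\to sK$. Give the component $g_j^{(i)}$ the \emph{weight} $i+j-1$, and likewise for $b$ and $f$. Weights add under composition. We consider maps $f\colon\Br A\to sX$ with $\pi f=1$. For these, $\delta(f)\in L$, and $\partial_f$ preserves $L$. Write $\partial_f=\partial_0+\partial_1+\cdots$ according to weight. If $g\in L$ has degree $0$ and weight at least $w$, then
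\begin{equation}\label{eq:quad}
\delta(f+g)=\delta(f)+\partial_fg+(\text{terms of weight at least }2w+1).
\end{equation}
The operator $\partial_0$ is induced by $m_{01}$. By (i) and the projectivity of $H$, the cohomology of $(L,\partial_0)$ is, up to suspension, the product of the modules $C^{i,j}$ of Lemma~\ref{lem:chain}(b). The operator $\partial_1$ involves only $m_{11}$, $m_{02}$ and $f_{01}$. If $f_{01}$ is a chain map inducing $\sigma$, then $\partial_1$ induces the total differential of $C^{*,*}$.

\emph{The first step.} By (i) and projectivity, homotopy classes of chain maps out of $(A,m_{01})$ are the same as maps on homology. Choose a chain map $f_{01}$ inducing $\sigma$. Then $\pi f_{01}$ is homotopic to the identity. Lifting the homotopy to $X$, we can arrange that $\pi f_{01}=1$.

The defect of $f_{01}$ vanishes in weight $0$. Its part of weight $1$ is a $\partial_0$-cycle whose class measures the failure of $\sigma$ to preserve the differential and the product. This class is zero. After adding terms of weight $1$, we obtain $f$ with defect of weight at least $2$.

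\emph{The inductive step.} Suppose that $\delta=\delta(f)$ has weight at least $w+1$, where $w\geq1$. By \eqref{eq:bianchi},
\[
\partial_0\delta_{w+1}=0,\qquad \partial_1\delta_{w+1}+\partial_0\delta_{w+2}=0 .
\]
So $\delta_{w+1}$ defines a cocycle of $C^{*,*}$ of degree $w+2$. By Lemma~\ref{lem:chain}(b), there are $g_w,g_{w+1}\in L$ of the indicated weights with
\[
\partial_0g_w=0,\qquad\delta_{w+1}=\partial_1g_w+\partial_0g_{w+1}.
\]
Since $2w+1\geq w+2$, equation \eqref{eq:quad} shows that $f-g_w-g_{w+1}$ has defect of weight at least $w+2$. The component $f_{01}$ is unchanged, and each weight is modified only finitely often. The limit is a section of $\pi$.
\end{proof}

The models in the next statement are associative analogues of the filtered models of Halperin and Stasheff \cite{HS} and of Halperin and Tanr\'e \cite{HT}.

\begin{cor}\label{cor:exist}
Every $A\in\cA$ receives an $E_2$-equivalence from a cofibrant minimal algebra $E$ with $(E,m_{02})$ free. In particular, every dga has a cofibrant minimal model.
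\end{cor}

\begin{proof}
Start from the map $0\to UA$ of filtered dgas. For each $(q,n,z,y)$ as in (T), adjoin a free \emph{associative} generator $x$ of horizontal degree $q$ and total degree $n$, with $dx=z$ and image $y$. Repeating this countably often gives a linear morphism $E\to UA$ satisfying (T), with $(E,m_{02})$ free. The differential strictly lowers the filtration, so $E$ is minimal. It is cofibrant by Theorem~\ref{thm:cof}. By Lemma~\ref{lem:U} and Proposition~\ref{prop:ho}, the map $E\to UA$ lifts to $A$ up to $1$-homotopy.
\end{proof}

\subsection{The homotopy category of dgas}

\begin{cor}\label{cor:kad}
The homotopy category of dgas over $\kk$ is equivalent to the following category. The objects are the minimal derived $A_\infty$-algebras $E$ such that $(E,m_{02})$ is free and the $m_{11}$-homology is concentrated in horizontal degree $0$. The morphisms are the $1$-homotopy classes of morphisms in $\cA$.
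\end{cor}

\begin{proof}
The functor $U$, with $\eta$ and $\gamma$, identifies $\Ho(\cA_0)$ with the homotopy category of dgas. The inclusion $\cA_0\to\cA$ has left adjoint $\Tot$, and the counit is the identity. Both functors preserve weak equivalences, so $\Ho(\cA_0)\to\Ho(\cA)$ is fully faithful. The unit $A\to\Tot A$ is an $E_2$-equivalence exactly when $E_2(A)$ is concentrated in horizontal degree $0$; compare \cite[Section 2]{Sag}. This identifies the essential image. Now apply Corollary~\ref{cor:exist}, Theorem~\ref{thm:cof} and Proposition~\ref{prop:ho}.
\end{proof}

If the target is a dga, any minimal model of the source may be used. Maes and Muro \cite{MM} show that the set of homotopy classes below is a quotient of $\cA(E,A')$. We can identify the equivalence relation.

\begin{prop}
Let $A$ and $A'$ be dgas and let $E$ be any minimal model of $A$. The morphisms $A\to A'$ in the homotopy category of dgas are the $1$-homotopy classes of morphisms $E\to A'$.
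\end{prop}

\begin{proof}
Each tensor power of $\Tot E$ has an exhaustive non-negative filtration whose quotients are projective with zero differential. Hence $\Hom((\Tot E)^{\otimes j},K)$ is acyclic whenever $K$ is. So for a trivial fibration onto $\Tot E$ in $\cA_0$, the complex $(L,\partial_0)$ above is acyclic. By \eqref{eq:bianchi} and \eqref{eq:quad}, the defect can be removed one weight at a time. Thus $\Tot E$ is cofibrant in $\cA_0$, and it is quasi-isomorphic to $A$.

The path $PA'$ lies in $\cA_0$ and does not depend on $r$. So the adjunction identifies morphisms and homotopies from $E$ to $A'$ with those from $\Tot E$ to $A'$. Apply Proposition~\ref{prop:ho} in $\cA_0$.
\end{proof}

\subsection{Not all minimal models can be cofibrant}

The freeness condition in Theorem~\ref{thm:cof} excludes many minimal models. No other choice of fibrations could admit all of them.

\begin{thm}\label{thm:nogo}
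Neither $\cA$ nor $\cS$ has a model structure, with or without limits, in which the weak equivalences are the $E_2$-equivalences and every minimal model of a dga is cofibrant.
\end{thm}

\begin{proof}
Suppose that such a structure exists. Let $Y=\kk y$, with $y$ in horizontal degree $1$ and total degree $-1$, and with zero operations. Let $j\colon Y\to X$ be a fibrant replacement in this structure.

Choose a set $S$ of cardinality greater than that of $F_0X^0$. Let $E$ be the free module on $\{x_a\}_{a\in S}$, in bidegree $(0,0)$ and with zero operations. This is a dga which is its own minimal model. Define a bidga
\[
\tilde E=E\oplus\kk c\oplus\kk y,\qquad dy=c,\qquad x_ax_a=c\quad(a\in S),
\]
with all other products of basis elements zero. The projections $\pi\colon\tilde E\to E$ and $g\colon\tilde E\to Y$ are strict morphisms, and $\pi$ is an $E_2$-equivalence.

Factor $\pi$ as a trivial cofibration followed by a trivial fibration. Since $X$ is fibrant, $jg$ extends over the first map. Since $E$ is cofibrant, the second map has a section. Composing gives $f\colon E\to X$ with $f\pi=jg$ in $\Ho(\cA)$. By the choice of $S$, there are $a\neq a'$ with $f_1x_a=f_1x_{a'}$.

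Let $Q$ be the free algebra on $v,v'$ in bidegree $(0,0)$ and $z$ in horizontal degree $1$ and total degree $-1$, with $dz=vv'$. Define a strict morphism $\alpha\colon Q\to\tilde E$ by
\[
v\mapsto x_a-x_{a'},\qquad v'\mapsto x_a,\qquad z\mapsto y.
\]
By Theorem~\ref{thm:cof}, $Q$ is cofibrant in the structure of Theorem~\ref{thm:infty}. The category $\Ho(\cA)$ depends only on the weak equivalences, so $f\pi\alpha$ and $jg\alpha$ are $1$-homotopic by Proposition~\ref{prop:ho}. We distinguish them by an invariant.

Let $h\colon Q\to X'$ be any morphism with $H^0(\Tot X')=0$. Normalise the sign of $h_2$ so that $h_1(vv')=m_2(h_1v,h_1v')+dh_2(v,v')$. Choose $t$ with $dt=h_1v$ and set
\[
\xi(h)=\bigl[\,h_1z-h_2(v,v')-m_2(t,h_1v')\,\bigr]\in H^{-1}(\Tot X').
\]
This does not depend on $t$, because $h_1v'$ is a boundary. It is natural for strict morphisms of $X'$. The maps $\ev_0,\ev_1\colon PX\to X$ induce the same isomorphism on $H^*(\Tot)$, and $H^0(\Tot X)=0$. Hence $\xi$ takes the same value on $1$-homotopic morphisms into $X$.

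For both of our morphisms we may take $t=0$. We find $\xi(jg\alpha)=[j_1y]$, which is non-zero because $\Tot j$ is a quasi-isomorphism. On the other hand, $\xi(f\pi\alpha)$ is represented by the cycle $-f_2(x_a-x_{a'},x_a)$, which lies in $F_0X$. Since $E_2(X)\cong E_2(Y)$ vanishes in horizontal degree $0$, every cycle in $F_0X$ bounds in $\Tot X$. So $\xi(f\pi\alpha)=0$, a contradiction.
\end{proof}

\section{Directions for further work}\label{sec:further}

We have described the cofibrant objects explicitly only for $r=1$ and $\I=\N$. In the other cases the proof of Theorem~\ref{thm:infty} presents them as retracts of iterated free extensions, and an intrinsic criterion would be useful. We have also not treated the strictly unital algebras of \cite{Sag} or the general Koszul operads of \cite{MM}. For symmetric operads the non-commutative algebra $\Lambda$ is not available, so a different path object would be needed.

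\end{document}
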